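\documentclass[11pt]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Exact values of the vertex-distinguishing chromatic index\\ for graphs of small maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is \emph{vertex-distinguishing} if no two vertices see the same set of colors. Let $\chi'_{vd}(G)$ be the fewest colors in such a coloring of $G$. Let $k=k(G)$ be the least integer such that, for every $j$, at most $\binom kj$ vertices have degree $j$. Burris and Schelp conjectured in 1997 that $\chi'_{vd}(G)$ is $k$ or $k+1$. Even for cubic graphs, only an asymptotic form of this statement has been available.

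We address the finer question of which value occurs. Let $G$ have sufficiently large order $n$, minimum degree at least $3$, and maximum degree at most $(\log_2 n)^{1/6}$. We prove that $\chi'_{vd}(G)=k$, unless for some $j$ the vertices of degree $j$ need nearly all $j$-sets of colors and send few edges to vertices of larger degree. In every case $k+1$ colors suffice. If $G$ is $d$-regular, we determine $\chi'_{vd}(G)$ completely: it depends only on $n$ and $d$, and it exceeds $k$ only when parity forces it to.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $[p,q]$ denotes the set of integers from $p$ to $q$. An \emph{edge-$k$-coloring} of a graph $G$ is a map $\varphi\colon E(G)\to[1,k]$ that takes different values on adjacent edges. The colors on the edges at a vertex form its \emph{color-set}. If the color-sets are pairwise distinct, then $\varphi$ is \emph{vertex-distinguishing}, and we call it a \emph{$k$-vdec}. Call $G$ \emph{vdec} if it has no isolated edge and at most one isolated vertex. These are the graphs that have a $k$-vdec for some $k$, and the least such $k$ is the \emph{vertex-distinguishing chromatic index} $\chi'_{vd}(G)$.

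Let $n_j$ count the vertices of degree $j$, and let $k(G)$ be the least $k$ with $\binom kj\ge n_j$ for all $j$. Counting color-sets gives $\chi'_{vd}(G)\ge k(G)$.

\begin{conj}[Burris and Schelp~\cite{BS}]\label{conj}
Every vdec graph $G$ satisfies $\chi'_{vd}(G)\le k(G)+1$.
\end{conj}

Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak~\cite{BHLW} obtained the bound $|V(G)|+1$. Balister, Kostochka, Li, and Schelp~\cite{BKLS} proved the conjecture when $\Delta(G)\ge\sqrt{2|V(G)|}+4$ and $\delta(G)\ge5$. Gao, Shan, Wang, and Zhou~\cite{GSWZ} proved the general bound $\lfloor5.5k(G)+6.5\rfloor$, and the bound $k(G)+3$ for $d$-regular graphs with $d\ge\log_2|V(G)|\ge8$. He~\cite{He} lowered the former to $2k(G)$ for connected graphs and to $2k(G)-\delta(G)+3$ when $\delta(G)\ge 3$, and proved the conjecture for connected regular bipartite graphs. For regular graphs of fixed degree, Czerwi\'nski~\cite{Cz} showed that $\chi'_{vd}(G)=(1+o(1))k(G)$.

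The conjecture leaves two possible values. The exact value is known for unions of paths and for unions of cycles, by Balister, Bollob\'as, and Schelp~\cite{BBS}, and for large dense regular graphs of even order, by Gao, Shan, and Wang~\cite{GSW}. The analogous counting bounds are always attained for digraphs~\cite{GQS} and for total colorings of large graphs of bounded degree~\cite{He}. For edge colorings of graphs there is a further obstruction, since each color is seen by an even number of vertices; see Balister, Riordan, and Schelp~\cite{BRS}. We show that, for graphs of small maximum degree, the counting bound is attained outside a narrow exceptional family.

\begin{thm}\label{thm:main}
There is a constant $n^*$ with the following property. Let $G$ be a graph of order $n\ge n^*$ with $3\le\delta(G)\le\Delta(G)\le(\log_2n)^{1/6}$, and let $k=k(G)$. Then $\chi'_{vd}(G)=k$, unless there is a degree $j$ such that
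\begin{enumerate}[{\rm(1)}]
\item $n_j>\binom kj-2k$, and
\item fewer than $k^{3/2}$ edges join a vertex of degree $j$ to a vertex of larger degree.
\end{enumerate}
In all cases $\chi'_{vd}(G)\le k+1$.
\end{thm}

For regular graphs we also decide the exceptional cases. Parity turns out to be the only obstruction.

\begin{thm}\label{thm:reg}
Let $G$ be a $d$-regular graph of order $n\ge n^*$ with $3\le d\le(\log_2n)^{1/6}$. Put $k=k(G)$ and $h=\binom kd-n$. Then
\[
\chi'_{vd}(G)=\begin{cases}
k+1&\text{if $\binom{k-1}{d-1}$ is even and $h\in\{1,2\}$},\\[2pt]
k+1&\text{if $\binom{k-1}{d-1}$ is odd and $h<k/d$},\\[2pt]
k&\text{otherwise.}
\end{cases}
\]
\end{thm}

Thus the term $2k$ in Theorem~\ref{thm:main} has the right order for fixed $j$. The case $h=0$ of Theorem~\ref{thm:reg} is a statement about designs. For example, if $k\equiv1,2\pmod4$ is large, then every cubic graph on $\binom k3$ vertices has an edge-$k$-coloring in which each triple of colors is the color-set of exactly one vertex. The corresponding statement for $d=2$ is Balister's theorem on packing circuits into complete graphs~\cite{Bal}, which contains the existence of Steiner triple systems. Our results do not cover larger maximum degree or vertices of degree at most two. They also do not decide between $k$ and $k+1$ for the irregular exceptional graphs in Theorem~\ref{thm:main}.

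We split the colors into palettes and first choose only the palette of each edge. The palettes at a vertex encode signs, and we arrange that every edge joins opposite signs. The colors can then be distributed exactly by the flow method of Baranyai~\cite{Bar}. This last step is essentially \cite[Lemma~2.4]{He}, with a separate bipartition for each palette; a one-palette form is in~\cite{GQS}. The main work is to choose the palettes, in an arbitrary graph, with exactly the right frequencies. We do this by correcting a random choice with local switches, in the spirit of absorption arguments for designs~\cite{Kee}.

Section~2 states four lemmas and derives both theorems from them. The lemmas are proved in Section~3.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:reg}}

Let $k$ and $\Delta$ be integers with $3\le\Delta\le(\log_2k)^{1/5}$, where $k$ is sufficiently large. From now on all graphs have their degrees in $[3,\Delta]$. Asymptotic notation refers to $k\to\infty$ and is uniform in $\Delta$ and in the graph. In particular, $2^{O(\Delta^4\log\Delta)}=k^{o(1)}$. We write $V_j$ for the set of vertices of degree $j$, and $h_j=\binom kj-n_j$. A degree $j$ is \emph{linked} if at least $k^{3/2}$ edges join $V_j$ to vertices of larger degree.

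\medskip\noindent\textbf{Labels and types.}
Put $t=\Delta^8$. A \emph{profile} is a multiset of at most $\Delta$ elements of $[0,t]$. There are $\Delta^{O(\Delta)}$ pairs $(L,\mu)$ in which $L$ is a profile and $\mu$ is a nonzero element of $L$. So for some $D=O(\Delta^3\log\Delta)$ we can greedily choose vectors $u(L,\mu)\in\F_2^D$, one for each pair, of which any $2\Delta^2$ are linearly independent.

A \emph{label} is an element $a=(\lambda(a),\gamma(a))$ of $I=[1,t]\times\F_2^D$, and $\lambda(a)$ is its \emph{level}. Note that $|I|^\Delta=k^{o(1)}$. Partition $[1,k]$ into palettes $K_a$ $(a\in I)$ and a set $Z$ of \emph{special colors}. We do so in such a way that all palettes have the same size $q$, which is divisible by $\Delta!$, and $s=|Z|$ satisfies $k^{2/3}\le s\le2k^{2/3}$. For $z\in Z$ put $\lambda(z)=0$ and $\gamma(z)=0$.

A \emph{type} is a multiset $\tau$ of between $3$ and $\Delta$ elements of $I\cup Z$ in which no special color is repeated. We write unions of multisets as sums. Let $m_a(\tau)$ be the multiplicity of $a$ in $\tau$. Let $L(\tau)$ be the profile formed by the values of $\lambda$ on $\tau$, and let $\gamma(\tau)$ be the sum of the values of $\gamma$, both taken with multiplicity. The \emph{levels of $\tau$} are the levels of its labels. A set of colors determines a type, obtained by replacing each color of $K_a$ with $a$. The number of sets of type $\tau$ is
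\[
N_\tau=\prod_{a\in I}\binom q{m_a(\tau)}.
\]
A type is \emph{ordinary} if it contains no special color. It is a \emph{helper} if it contains exactly one special color and no label of level $1$. There are $k^{o(1)}$ ordinary types.

\medskip\noindent\textbf{Signs.}
A type $\tau$ has a \emph{sign} $\sigma_\mu(\tau)\in\{1,-1\}$ on each of its levels $\mu$. Initially it has the \emph{standard} signs
\[
\sigma_\mu(\tau)=(-1)^{\langle u(L(\tau),\mu),\,\gamma(\tau)\rangle}.
\]
Some signs will be altered later, but never those of ordinary types or helpers. The independence of the vectors $u(L,\mu)$ gives the following fact.
\begin{quote}
(F) If at most $2\Delta$ types with distinct profiles each contain a label $b$ exactly once, then $\gamma(b)$ can be chosen to give them any prescribed standard signs.
\end{quote}
A \emph{new} level is a level other than $1$ that does not occur in the objects under discussion. Since $t=\Delta^8$, enough new levels will always be available.

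For an integer vector $x$ indexed by types, a label $a$, and a special color $z$, define
\[
\beta_a(x)=\sum_{\tau\ni a} m_a(\tau)\,\sigma_{\lambda(a)}(\tau)\,x_\tau,\qquad
\eps_z(x)=\sum_{\tau\ni z}x_\tau .
\]
If $x$ is supported on types of size $j$, then
\begin{equation}\label{eq:par}
j\sum_\tau x_\tau\equiv\sum_{a\in I}\beta_a(x)+\sum_{z\in Z}\eps_z(x)\pmod2 .
\end{equation}
We write $[\tau]$ for the unit vector of $\tau$, and $N^j$ for the vector $(N_\tau)_{|\tau|=j}$.

A \emph{labeling} of $G$ is a map $E(G)\to I\cup Z$ such that the values at each vertex form a type. A vertex has the signs of its type. The labeling is \emph{valid} if the ends of each edge with a label $a\in I$ have opposite signs on level $\lambda(a)$. Let $x^j$ be the vector that counts the vertices of $V_j$ of each type. In a valid labeling, an edge inside $V_j$ contributes $0$ to $\beta_a(x^j)$ and an even number to $\eps_z(x^j)$.

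\begin{lem}\label{lem:flow}
If $G$ has a valid labeling with $x^j\le N^j$ for every $j$, then $G$ has a $k$-vdec.
\end{lem}

The second lemma gives a labeling that is nearly right and is rich in local patterns. A triple $(T,a,R)$ is \emph{matched}, of sizes $(j,j')$, if
\begin{itemize}
\item $T+a$ and $R+a$ are ordinary types of sizes $j$ and $j'$,
\item the labels of $R$ have distinct levels, none of which occurs in $T+a$, and
\item $\sigma_{\lambda(a)}(T+a)=-\sigma_{\lambda(a)}(R+a)$.
\end{itemize}
An edge $vv'$ \emph{shows} this triple if it has label $a$, while $v$ has type $T+a$ and $v'$ has type $R+a$. A vertex $v$ is \emph{ready} if the following holds for each neighbor $w$: when $vw$ has label $a$ and $w$ has type $R+a$, the type $R+z$ is a helper with the same signs as $R+a$ on the levels of $R$. This condition does not depend on $z\in Z$.

\begin{lem}\label{lem:random}
Every graph has a valid labeling with values in $I$. Suppose that $0\le h_j\le3k$ for every degree $j$ of $G$. Then there are such a labeling of $G$, a set $X$ of vertices at pairwise distance at least $4$, and a neighbor $v'$ of each $v\in X$, such that the following hold for every degree $j$ of $G$.
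\begin{enumerate}[{\rm(1)}]
\item $|x^j_\tau-N_\tau|\le k^{j-1/3+o(1)}$ for each ordinary type $\tau$ of size $j$, and $|\beta_a(x^j)|\le k^{j-1+o(1)}$ for each $a\in I$.
\item There are a degree $j'\ge j$ and a set $X_j\subseteq X\cap V_j$ all of whose neighbors have degrees in $[j,j']$. Each matched triple of sizes $(j,j')$ is shown by $vv'$ for at least $k^{j-o(1)}$ vertices $v\in X_j$. Each ordinary type of size $j$ is the type of at least $k^{j-o(1)}$ ready vertices of $X_j$.
\item If $j$ is linked, then there are a degree $j^+>j$ and a set $X_j^+\subseteq(X\cap V_j)\setminus X_j$ such that each matched triple of sizes $(j,j^+)$ is shown by $vv'$ for at least $k^{5/4-o(1)}$ vertices $v\in X_j^+$.
\end{enumerate}
\end{lem}

Suppose that $(T,a,R)$ and $(T,b,R)$ are matched triples of sizes $(j,j')$. Suppose also that $T+a$ and $T+b$ have the same signs on the levels of $T$, and that $R+a$ and $R+b$ have the same signs on the levels of $R$. Then an edge showing $(T,a,R)$ can be relabeled with $b$ without destroying validity. This changes the numbers of vertices of each type by
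\[
[T+b]+[R+b]-[T+a]-[R+a],
\]
which we call a \emph{switching vector} of sizes $(j,j')$. The negative of a switching vector is again one.

\begin{lem}\label{lem:lattice}
Let $x$ be an integer vector supported on ordinary types of size $j$, with $\sum_\tau x_\tau=0$.
\begin{enumerate}[{\rm(1)}]
\item If $j<j'\le\Delta$, then some sum of $O(\Delta\|x\|_1)$ switching vectors of sizes $(j,j')$ agrees with $x$ on the types of size $j$.
\item If $\beta_a(x)=0$ for all $a\in I$, then $x$ is a sum of $O(\Delta\|x\|_1)$ switching vectors of sizes $(j,j)$.
\end{enumerate}
\end{lem}

The last lemma explains why special colors are needed.

\begin{lem}\label{lem:signs}
Let $j\in[3,\Delta]$. For each $a\in I$ let $b_a$ be an integer with $b_a\equiv\binom{k-1}{j-1}\pmod2$ and $|b_a|\le k^{j-3/2}$. The signs of the types of size $j$ that are neither ordinary nor helpers can be altered so that $\beta_a(N^j)=qb_a$ for all $a\in I$. Moreover, for one fixed $(j-1)$-set $Y\subseteq Z$, the signs of the types $a+Y$ can be prescribed.
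\end{lem}

Both theorems will follow from the next statement.

\begin{prop}\label{prop}
A graph $G$ has a $k$-vdec in each of the following situations.
\begin{enumerate}[{\rm(A)}]
\item Every degree $j$ of $G$ has $0\le h_j\le3k$, and either is linked or has $h_j\ge2k$.
\item $G$ is $d$-regular, and either $\binom{k-1}{d-1}$ is even and $h_d\in\{0\}\cup[3,d+3]$, or $\binom{k-1}{d-1}$ is odd and $k\le dh_d<k+d(d+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the labeling from Lemma~\ref{lem:random}. A \emph{move} relabels some edges at a vertex of $X$ that has not been used before. Each move will keep the labeling valid and will preserve the signs at both ends of every edge that it does not relabel. The closed neighborhoods of the vertices of $X$ are disjoint, so a move does not disturb the patterns at the other vertices of $X$.

We treat the degrees of $G$ in increasing order, one in each round. Round $j$ will have the following properties.
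\begin{enumerate}[(a)]
\item It makes at most $k^{j-1/3+o(1)}$ moves at $X_j$, at most $2k$ moves at $X_j^+$, and no others.
\item It changes no vertex of degree less than $j$. Each vertex of larger degree that it changes receives an ordinary type or a helper.
\item Each edge to which it gives a special color has an end in $V_j$.
\item It ends with $x^j\le N^j$.
\end{enumerate}
By (a), the patterns in Lemma~\ref{lem:random} never run out. By (b) and (d), Lemma~\ref{lem:flow} applies after the last round. We may add components to $G$ along the way, since a $k$-vdec restricts to every union of components.

Consider the start of round $j$. The earlier rounds have changed at most $k^{j-1}$ vertices, so Lemma~\ref{lem:random}(1) still holds for $j$. Each vertex of $V_j$ has an ordinary type or a helper, so an application of Lemma~\ref{lem:signs} affects no vertex. By (c) and (d), each special color lies on at most $\Delta k^{j-2}$ edges. We first choose the value $x^*$ that $x^j$ is to reach.

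\begin{claim}\label{claim:target}
After possibly applying Lemma~\ref{lem:signs}, making at most $2k$ moves at $X_j^+$, and adding a $j$-regular graph on at most $3k$ vertices, we can find an integer vector $y$ with $0\le y\le N^j$ and $\sum_\tau y_\tau=h_j$ that vanishes on all types with exactly one special color. Moreover, if $j'=j$, then $x^*=N^j-y$ satisfies
\begin{equation}\label{eq:target}
\beta_a(x^*)=\beta_a(x^j)\quad(a\in I),\qquad \eps_z(x^*)\equiv\eps_z(x^j)\pmod2\quad(z\in Z).
\end{equation}
\end{claim}

\begin{proof}
A $j$-subset of $Z$ is a type with $N_\tau=1$, and $\binom sj>3k$. If $j'>j$, let $y$ be the indicator of any $h_j$ such subsets.

Now let $j'=j$, and put $P=\binom{k-1}{j-1}$, so that $\eps_z(N^j)=P$. In situation (A), choose integers $r_a$ with $|r_a|\le q$ and $\beta_a(x^j)+r_a\equiv qP\pmod{2q}$. Then the integers $b_a=(\beta_a(x^j)+r_a)/q$ satisfy the hypothesis of Lemma~\ref{lem:signs}.

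\smallskip\noindent\emph{Case 1: situation {\rm(A)}, with $j$ linked.}
Apply Lemma~\ref{lem:signs}, and let $y$ be the indicator of any $h_j$ subsets of $Z$ of size $j$. Given $a\in I$, $\alpha\in\{1,-1\}$, and $z\in Z$, use (F) to choose a matched triple $(T,a,R)$ of sizes $(j,j^+)$ with the following properties. The labels of $T$ and $R$ have distinct new levels, $\sigma_{\lambda(a)}(T+a)=\alpha$, and replacing $a$ with $z$ preserves the signs on the levels of $T$ and of $R$. Giving the value $z$ to an edge $vv'$ that shows this triple, with $v\in X_j^+$, is a move. It creates two helpers, subtracts $\alpha$ from $\beta_a(x^j)$, and adds $1$ to $\eps_z(x^j)$.

For each $a$, make $|r_a|$ such moves so as to add $r_a$ to $\beta_a(x^j)$. Make $s$ further pairs of moves, each pair having one label and opposite values of $\alpha$. The total number $m$ of moves lies in $[s,2k]$. Whatever special colors are used, we then have $\beta_a(x^j)=qb_a=\beta_a(x^*)$. By \eqref{eq:par}, it follows that $\sum_z\eps_z(x^j)\equiv\sum_z\eps_z(x^*)\pmod 2$ after the moves. Hence the number of colors $z$ that violated \eqref{eq:target} before the moves is congruent to $m$ modulo $2$. Use each of these colors in one move, and use a single fixed special color in all remaining moves, of which there are an even number. This gives \eqref{eq:target}.

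\smallskip\noindent\emph{Case 2: situation {\rm(A)}, with $h_j\ge2k$.}
Apply Lemma~\ref{lem:signs}, giving $a+Y$ the sign of $r_a$ when $r_a\ne0$. Put $y_{a+Y}=|r_a|\le q=N_{a+Y}$, and let the other entries of $y$ be $0$ for now. Then $\beta_a(x^*)=qb_a-r_a=\beta_a(x^j)$.

Let $Z'$ be the set of colors $z$ that violate \eqref{eq:target}. If $j$ is even, then $|Z'|$ is even by \eqref{eq:par}. The $j$-subsets of $Z$ span $\F_2^Z$ when $j$ is odd, and they span its even-weight subspace when $j$ is even. So $Z'$ is the symmetric difference of at most $s$ distinct $j$-subsets of $Z$. Put $y_\tau=1$ on these subsets. Now \eqref{eq:target} holds and $\sum_\tau y_\tau\le|I|q+s=k$.

The number $m=\sum_\tau x^*_\tau-n_j$ lies in $[k,3k]$, and $jm$ is even by \eqref{eq:par} and \eqref{eq:target}. Add to $G$ a disjoint $j$-regular graph on $m$ vertices, with a valid labeling by $I$. This preserves \eqref{eq:target} and makes $\sum_\tau y_\tau=h_j$.

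\smallskip\noindent\emph{Case 3: situation {\rm(B)}.}
Here $j=d$ and $\beta_a(x^d)=\eps_z(x^d)=0$. Write $h=h_d$. Since $dn_d$ is even, $dh\equiv d\binom kd=kP\pmod2$.

Suppose that $P$ is even. Apply Lemma~\ref{lem:signs} with all $b_a=0$. If $h=0$, take $y=0$. Otherwise form a multigraph from a cycle of length $h$ by giving its edges the multiplicities $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ alternately. This is possible because $dh$ is even. Identify its $dh/2$ edges with distinct special colors. The edge sets at its vertices are $h$ distinct $d$-subsets of $Z$ that cover each color an even number of times. Let $y$ be their indicator.

Suppose that $P$ is odd. Let $\tau_a$ consist of $d$ copies of $a$. Put $y_{\tau_a}=q/d$, and apply Lemma~\ref{lem:signs} with $b_a=\sigma_{\lambda(a)}(\tau_a)$. Then $\beta_a(x^*)=0$. It remains to find $h'=h-|I|q/d$ distinct $d$-subsets of $Z$ that cover each special color an odd number of times. We have $dh'=s+2r$, where $r=(dh-k)/2$ is an integer in $[0,d^2]$. In particular $3r\le h'$. Place $r$ special colors in three sets each, using $3r$ different sets. Fill the remaining $dh'-3r=s-r$ places with the other special colors, once each. Every set contains a color that lies in no other set, so the sets are distinct. Put $y_\tau=1$ on them.
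\end{proof}

We now make $x^j$ equal to $x^*$ in three steps.

\medskip\noindent\textbf{Step 1: types with at least two special colors.}
No vertex of $V_j$ has such a type yet. Let $\tau$ be one of these types. Replace its special colors with labels on distinct new levels. By (F), we can choose them so that the resulting ordinary type $\hat\tau$ has the same signs as $\tau$ on the levels of $\tau$. Take a ready vertex of type $\hat\tau$ in $X_j$, and replace the new labels on its edges with the corresponding special colors. This is a move. It gives the vertex the type $\tau$, and every other vertex that it changes receives a helper. Make $x^*_\tau$ such moves for each $\tau$.

Each special color is used in at most $sk^{j-2}$ of these moves. So each type $T+z$ of size $j$ with exactly one special color now occurs at most $k^{j-4/3+o(1)}$ times, whereas $x^*_{T+z}=N_{T+z}\ge k^{j-1-o(1)}$.

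\medskip\noindent\textbf{Step 2: types with exactly one special color.}
Let $T$ and $R$ be multisets of $j-1$ and $j'-1$ labels, where the labels of $R$ have distinct levels that do not occur in $T$. Let $z\in Z$. By (F), there is a label $a$ on a new level such that $(T,a,R)$ is matched, $T+a$ has the signs of $T+z$ on the levels of $T$, and $R+a$ has the signs of $R+z$ on the levels of $R$. Giving the value $z$ to an edge $vv'$ that shows $(T,a,R)$, with $v\in X_j$, is a move. It creates one vertex of type $T+z$ and one of type $R+z$.

If $j'>j$, we create each missing vertex of type $T+z$ by such a move. We take $R$ on new levels, so that $R+z$ is a helper.

If $j'=j$, then moves at $X_j$ relabel only edges inside $V_j$, so they preserve \eqref{eq:target}. Fix $z$. Form an auxiliary graph with $x^*_{T+z}-x^j_{T+z}=(1-o(1))N_{T+z}$ nodes for each multiset $T$ of $j-1$ labels. By \eqref{eq:target} and Step~1, the number of nodes is even. Join nodes for $T$ and $R$ if $T$ and $R$ have no common level and at least one of them has distinct levels. A uniformly random $(j-1)$-set of nonspecial colors has a repeated level, or a level of a given $T$, with probability at most $2\Delta^2/t+o(1)<1/4$. So every node is adjacent to more than half of the nodes, and Dirac's theorem gives a perfect matching. Make one move for each edge of this matching.

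\medskip\noindent\textbf{Step 3: ordinary types.}
Steps 1 and 2 used at most $sk^{j-1}$ moves in total. The vector $x=x^*-x^j$ is now supported on ordinary types, and its entries sum to $0$. By Lemma~\ref{lem:random}(1), we have $\|x\|_1\le k^{j-1/3+o(1)}$. If $j'=j$, then $\beta_a(x)=0$ for all $a$, by \eqref{eq:target}. Lemma~\ref{lem:lattice} therefore provides $k^{j-1/3+o(1)}$ switching vectors of sizes $(j,j')$ whose sum agrees with $x$ on the types of size $j$. Realize each of them by a move at $X_j$. Then $x^j=x^*\le N^j$, and properties (a)--(d) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=\Delta(G)$ and $k\in\{k(G),k(G)+1\}$. Since $n\le\sum_{j=3}^\Delta\binom kj\le k^\Delta$, we have $\log_2k\ge(\log_2n)^{5/6}\ge\Delta^5$. So the assumptions of this section hold when $n^*$ is large.

Suppose that every degree $j$ of $G$ is linked or has $h_j\ge2k$. While some degree $j$ has $h_j>3k$, add a disjoint copy of $K_{j+1}$. We end in situation (A) of Proposition~\ref{prop}, so $G$ has a $k$-vdec. For $k=k(G)$, this is the first assertion. For $k=k(G)+1$, every degree $j$ has $h_j\ge\binom{k-1}{j-1}\ge2k$, which gives the second.
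\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Theorem~\ref{thm:main}, it suffices to decide whether $G$ has a $k$-vdec. Put $P=\binom{k-1}{d-1}$. In a $k$-vdec, each color lies in an even number of color-sets. So the number of unused $d$-sets containing it is congruent to $P$ modulo $2$. If $P$ is even, this is impossible with one or two unused sets. If $P$ is odd, the $h$ unused sets cover all colors, so $dh\ge k$.

Conversely, suppose that $P$ is even and $h\in\{0\}\cup[3,\infty)$, or that $P$ is odd and $dh\ge k$. Adding a disjoint copy of $K_{d+1}$ lowers $h$ by $d+1$. Add copies as long as the stated condition is preserved. We end in situation (B) of Proposition~\ref{prop}, so $G$ has a $k$-vdec.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:flow}--\ref{lem:signs}}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
An edge with value $z\in Z$ receives the color $z$. We assign the other colors one at a time, using the colors of $K_a$ on edges with label $a$. At each stage, two vertices are in the same \emph{class} if they have the same type and have so far received the same set of colors. Let $p_a$ be the number of colors of $K_a$ not yet treated. Let $m_a(C)$ be the number of uncolored edges with label $a$ at a vertex of the class $C$. We maintain the inequality
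\begin{equation}\label{eq:class}
|C|\le B(C):=\prod_{a\in I}\binom{p_a}{m_a(C)},
\end{equation}
which holds initially by hypothesis. It implies $m_a(C)\le p_a$ for every nonempty class.

Let the next color lie in $K_a$, and write $p=p_a$. Each class with $m_a(C)>0$ has a single sign on level $\lambda(a)$. Build a network that runs from a source to the positive classes and then to their vertices. It continues along the uncolored edges with label $a$ to the negative vertices, then to their classes, and finally to a sink. Sending $1/p$ along each of these edges defines a flow. It carries $m_a(C)/p\le1$ through each vertex of $C$, and $|C|m_a(C)/p$ through $C$. By the integral flow theorem, there is an integral flow in which the value on every arc is rounded up or down. The edges carrying one unit form a matching, and we give them the next color.

With $m=m_a(C)$, the class $C$ splits into a covered part of size at most $\lceil|C|m/p\rceil$ and an uncovered part of size at most $\lceil|C|(p-m)/p\rceil$. The new bounds required by \eqref{eq:class} are the integers $B(C)m/p$ and $B(C)(p-m)/p$, so they hold. At the end all $p_a$ are $0$. Hence every edge is colored and every class has at most one vertex. Since the color-set of a vertex determines its type, the coloring is a $k$-vdec.
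\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We choose first the set $X$, then the levels, and then the vectors $\gamma$.

\medskip\noindent\textbf{The set $X$.}
We select vertices greedily. Each selected vertex rules out at most $\Delta^4$ vertices. If $j$ is linked, then for some $j^+>j$ at least $k^{3/2}/\Delta^2$ vertices of $V_j$ have a neighbor of degree $j^+$. For every linked $j$, select $\lceil k^{5/4}\rceil$ of these vertices to form $X_j^+$, and let $v'$ be such a neighbor of $v$.

Next take the degrees $j$ in increasing order. At most $k^{j-1+o(1)}$ vertices of $V_j$ have a neighbor of smaller degree or have already been ruled out. So for some $j'\ge j$, at least $n_j/(2\Delta)$ of the other vertices have $j'$ as the largest degree of a neighbor. Let $\pi_j$ be the probability that $j$ independent uniform elements of $[1,t]$ are not all distinct. Then $1/t\le\pi_j\le\Delta^2/(2t)$. Select $\lceil2\pi_jn_j\rceil$ of these vertices to form $X_j$, and let $v'$ be a neighbor of $v$ of degree $j'$. The selection is possible because $\Delta^4\cdot2\pi_j\le\Delta^{-2}\le1/(3\Delta)$. Let $X$ be the union of all the selected sets.

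\medskip\noindent\textbf{The levels.}
Call an edge \emph{marked} if it meets $X$. Call two edges \emph{close} if they share an end or are joined by an edge. Each edge is close to fewer than $2\Delta^2$ others, and marked edges at different vertices of $X$ are not close.

At each $v\in X$, toss a fair coin. According to the outcome, assign levels to the edges at $v$ by a uniformly random injective map or a uniformly random noninjective map to $[1,t]$. Partition the unmarked edges into $2\Delta^2$ sets, none containing two close edges, and treat these sets in turn. Each edge receives a uniformly random level among those not yet on a close edge.

The resulting distribution is invariant under permutations of $[1,t]$. Close edges have different levels unless they meet at a vertex of $X$. So the edges of each level form a star forest, in which every star with at least two edges is centered in $X$. We call the components of these forests the \emph{stars}.

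Let $L_v$ be the multiset of levels at $v$. If $vw$ is an edge with $w\notin X$, then $w$ meets at most one marked edge. As $w$ has degree at least $3$, it meets an unmarked edge other than $vw$, and the level of that edge is not in $L_v$. Hence \emph{adjacent vertices have different profiles}.

\medskip\noindent\textbf{The vectors.}
Fix the levels. For a vertex $v$, an edge $e$ at $v$, and $\mu\in L_v$, consider the bit $b(v,e,\mu)=\langle u(L_v,\mu),\gamma(e)\rangle$. The two ends of $e$ have different profiles, so the bits belonging to $e$ are linearly independent functions of $\gamma(e)$. The sign of $v$ on level $\mu$ is determined by $\sum_{e\ni v}b(v,e,\mu)$. Validity is therefore a system of linear equations in the vectors $\gamma(e)$.

\begin{claim}\label{claim:extend}
Let $U$ consist of one vertex, or of a vertex $v\in X$ and its neighbor $v'$. Prescribe $\gamma$ on the edges that meet $U$. In the second case, assume that this gives $v$ and $v'$ opposite signs on the level of $vv'$. Then the prescription extends to a valid labeling.
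\end{claim}

\begin{proof}
In the second case, the only star containing both $v$ and $v'$ is the one containing the edge $vv'$. So we can choose signs for all vertices that alternate on every star and agree with the prescription on $U$. Each vertex $w\notin U$ has degree at least $3$, so it meets an edge $e$ that avoids $U$. Its chosen signs can be realized by setting the bits $b(w,e,\mu)$, and these bits affect no other vertex.
\end{proof}

With $X=\emptyset$, this construction proves the first sentence of the lemma. In general, choose $\gamma$ uniformly from the affine space of valid choices. By Claim~\ref{claim:extend}, given the levels, the vectors on the edges at any one vertex are independent and uniform. Also, any $m$ linear equations that are consistent with validity hold with probability at least $2^{-m}$.

The equations for different stars involve disjoint sets of bits. So we can generate $\gamma$ by choosing the bits of each star independently, and then choosing each $\gamma(e)$ independently given its bits. The label of an edge is then a function of independent random choices made within distance $O(\Delta^2)$ of it. A ball of radius $O(\Delta^2)$ has $k^{o(1)}$ vertices. Each quantity in the lemma is a sum, over a set $W$ of vertices, of terms bounded by $\Delta$ and determined by the labels within distance $2$. Its variance is thus at most $|W|k^{o(1)}$.

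\medskip\noindent\textbf{Expectations.}
The expected number of vertices of $V_j$ with a repeated level is $\pi_jn_j+O(k^{5/4})$. By symmetry, the levels at a vertex are uniform among injective maps or uniform among noninjective maps, once we know which of the two cases occurs. Hence, for an ordinary type $\tau$ of size $j$,
\[
\mathbb E\,x^j_\tau=\frac{n_j\,j!}{|I|^j\prod_am_a(\tau)!}+O(k^{5/4}).
\]
This differs from $N_\tau$ by at most $k^{j-1/3+o(1)}$, because $|I|q=k-s$ and $0\le h_j\le3k$. Given the levels and the label of one edge at $v$, each sign of $v$ is uniform, since $v$ meets another edge. So $\mathbb E\,\beta_a(x^j)=0$.

Let $v\in X$, and let $(T,a,R)$ be a matched triple whose sizes are the degrees of $v$ and $v'$. Distribute its labels over the edges at $v$ and $v'$, with $a$ on $vv'$. The edges at $v$ receive the required levels with probability at least $t^{-\Delta}/2$. The other edges at $v'$ then have distinct levels outside $L_v$. By symmetry, these are the required ones with probability at least $t^{-\Delta}$. By Claim~\ref{claim:extend}, all the vectors are then the required ones with probability at least $2^{-2\Delta D}$. Thus $vv'$ shows $(T,a,R)$ with probability at least $k^{-o(1)}$.

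Now distribute an ordinary type $\tau$ over the edges at $v\in X_j$. Again the levels at $v$ are the required ones with probability at least $t^{-\Delta}/2$. For a neighbor $w$ of $v$, let $R_w$ be the multiset of labels on the edges at $w$ other than $vw$. These edges avoid the levels in $L_v$. By symmetry, with conditional probability at least $1-\Delta^2/(t-\Delta)\ge1/2$, no $R_w$ has a label of level $1$. Fix such levels.

For $v$ to have the chosen labels and be ready, at most $\Delta D+\Delta^2$ linear equations must hold. We check that they are consistent with validity. Extend the labels at $v$ by Claim~\ref{claim:extend}. For each neighbor $w$, pick an edge $f\ne vw$ at $w$. Adjust the values $\langle u(L(R_w+z),\mu),\gamma(f)\rangle$ so that $R_w+z$ has the required signs.

The profile $L(R_w+z)$ contains $0$, so it is not the profile of any vertex. If the other end $w_1$ of $f$ is also a neighbor of $v$, then $L(R_w+z)\ne L(R_{w_1}+z)$. Indeed, $w$ meets an edge other than $vw$ and $ww_1$, and the level of that edge does not occur at $w_1$. So on each edge, these adjustments and the bits $b$ involve at most $4\Delta$ distinct vectors $u(L,\mu)$, which are independent. The adjustments can therefore be made simultaneously without changing any bit. Thus $v$ is ready and has type $\tau$ with probability at least $k^{-o(1)}$.

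Finally, we apply Chebyshev's inequality. Each $x^j_\tau$ and each $\beta_a(x^j)$ is within $k^{j-1}$ of its mean, except with probability $k^{2-j+o(1)}\le k^{-1+o(1)}$. Each count in (2) and (3) is at least half its mean, except with probability $k^{-1}$. There are only $k^{o(1)}$ such quantities, and $|X_j|\ge n_j/t=k^{j-o(1)}$. So some outcome satisfies (1)--(3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
A \emph{replacement} is a pair $(T+a,T+b)$ of ordinary types such that $\lambda(b)$ does not occur in $T+a$ and the two types have the same signs on the levels of $T$.

Take a replacement of size $j$, and let $j'\in[j,\Delta]$. Choose a multiset $R$ of $j'-1$ labels on distinct new levels. The types $R+a$ and $R+b$ have different profiles. So by (F), we can arrange that $(R+a,R+b)$ is a replacement and that $(T,a,R)$ and $(T,b,R)$ are both matched. We call $R$ a \emph{mate}. It yields the switching vector $[T+b]+[R+b]-[T+a]-[R+a]$.

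\begin{claim}\label{claim:connect}
Any two ordinary types of size $j$ are joined by a sequence of at most $4j$ replacements, each used in either direction.
\end{claim}

\begin{proof}
By passing through a type on new levels, it suffices to join two types $\tau$ and $\tau'$ that have no common level by $2j$ replacements. Order the labels of each. Take labels $b_1,\dots,b_j$ on distinct new levels. Obtain $\tau_r$ from $\tau$, and $\tau'_r$ from $\tau'$, by replacing the first $r$ labels with $b_1,\dots,b_r$. Then $\tau_j=\tau'_j$.

The $2j-1$ types obtained for $r\ge1$ have distinct profiles, and each contains $b_1$ once. By (F), we can choose $\gamma(b_1)$ so that in all of them the new levels have sign $1$, while the old levels have the signs they have in $\tau$ or $\tau'$. All pairs $(\tau_{r-1},\tau_r)$ and $(\tau'_{r-1},\tau'_r)$ are then replacements.
\end{proof}

The vector $x$ is a sum of $\|x\|_1/2$ vectors $[\tau]-[\tau']$. So Claim~\ref{claim:connect}, with mates of size $j'-1$, proves (1).

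For (2), we use mates of size $j-1$. Write $x_1\approx x_2$ if $x_1-x_2$ is a sum of $O(1)$ switching vectors of sizes $(j,j)$. A \emph{signed label} is a pair $A=(a,\alpha)$ with $a\in I$ and $\alpha\in\{1,-1\}$. Put $\bar A=(a,-\alpha)$.

Let $A=(a,\alpha)$ and $B=(b,\alpha')$ have different levels. By (F), there is a replacement $(T+a,T+b)$ of size $j$ with $\sigma_{\lambda(a)}(T+a)=\alpha$ and $\sigma_{\lambda(b)}(T+b)=\alpha'$. Fix one, and put $f(A,B)=[T+a]-[T+b]$. Any two such replacements have a common mate. Hence
\begin{equation}\label{eq:well}
[T'+a]-[T'+b]\approx f(A,B)
\end{equation}
for every replacement $(T'+a,T'+b)$ with these signs. A mate itself gives a replacement with the opposite signs, so
\begin{equation}\label{eq:opp}
f(\bar A,\bar B)\approx-f(A,B).
\end{equation}
Given two or three signed labels on distinct levels, (F) provides one multiset $T'$ on new levels that serves for all ordered pairs of them. So \eqref{eq:well} yields
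\[
f(B,A)\approx-f(A,B),\qquad f(A,B)+f(B,C)\approx f(A,C).
\]

Fix signed labels $O_1$ and $O_2$ on levels $1$ and $2$. Put $w(A)=f(A,O_1)$ if $A$ is not on level $1$, and $w(A)=f(A,O_2)+f(O_2,O_1)$ otherwise. Then
\begin{equation}\label{eq:pot}
f(A,B)\approx w(A)-w(B)
\end{equation}
whenever $A$ and $B$ have different levels. If neither is on level $1$, this follows by passing through $O_1$. If one is on level $1$ and the other on a level at least $3$, pass through $O_2$. If the levels are $1$ and $2$, pass through a signed label on level $3$.

By \eqref{eq:opp} and \eqref{eq:pot}, we have $w(A)+w(\bar A)\approx w(B)+w(\bar B)$ when $A$ and $B$ have different levels. Passing through a third level, we find a single vector $w_0$ with $w(A)+w(\bar A)\approx w_0$ for all $A$. Define
\[
F(\tau)=[\tau]-\sum_{a\in\tau}w\bigl(a,\sigma_{\lambda(a)}(\tau)\bigr),
\]
where the sum respects multiplicities. By \eqref{eq:well} and \eqref{eq:pot}, every replacement satisfies $F(T+a)\approx F(T+b)$. Fix an ordinary type $\tau_0$ of size $j$. By Claim~\ref{claim:connect}, each $F(\tau)-F(\tau_0)$ is a sum of $O(\Delta)$ switching vectors.

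Since $\beta_a(x)=0$, the sum of $m_a(\tau)x_\tau$ over the types with $\sigma_{\lambda(a)}(\tau)=1$ equals the corresponding sum over the types with sign $-1$. Call the common value $c_a$. Then $2\sum_ac_a=j\sum_\tau x_\tau=0$ and $\sum_a|c_a|\le j\|x\|_1$. Therefore
\[
x=\sum_\tau x_\tau\bigl(F(\tau)-F(\tau_0)\bigr)+\sum_{a\in I}c_a\bigl(w(a,1)+w(a,-1)-w_0\bigr),
\]
which is a sum of $O(\Delta\|x\|_1)$ switching vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Fix a label $a$, its level $\mu$, and a color $c\in K_a$. Exactly $m_a(\tau)N_\tau/q$ sets of type $\tau$ contain $c$. So $\beta_a(N^j)/q$ is the sum, over the $\binom{k-1}{j-1}$ sets of size $j$ that contain $c$, of the sign of their type on level $\mu$.

Let $\nu=1$ if $\mu\ne1$, and let $\nu=2$ otherwise. Call a type \emph{free} if, for some $l\in[0,j-2]$, it consists of $a$, of $l$ labels of level $\nu$, and of $j-1-l$ special colors. We alter only the signs of free types on level $\mu$. In such a type, $a$ is the only label of level $\mu$, so the alterations made for different labels do not interact. A free type is not ordinary. Nor is it a helper: if it has only one special color, then $l=j-2\ge1$, and it contains a label of level $1$.

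Whether a type containing $a$ is free depends only on its profile. Consider the profile $L=\{\mu,\mu_2,\dots,\mu_j\}$ of a type that contains $a$ and is not free. We may assume that $\mu_2\ne0$. Extend $\lambda$ and $\gamma$ to the colors of each palette through its label. Consider the sum of
\[
(-1)^{\langle u(L,\mu),\,\gamma(c)+\gamma(c_2)+\dots+\gamma(c_j)\rangle}
\]
over all sequences of colors $c_2,\dots,c_j$ with $\lambda(c_i)=\mu_i$. It is zero, because $u(L,\mu)\ne0$ and $\gamma(c_2)$ takes every value equally often. At most $j^2k^{j-2}$ of the sequences $c,c_2,\dots,c_j$ have a repetition. The others represent each set with profile $L$ that contains $c$ equally often. There are $k^{o(1)}$ profiles, so the types that are not free contribute at most $k^{j-2+o(1)}$ in absolute value to $\beta_a(N^j)/q$. The same bound holds after we include the type $a+Y$ with its prescribed sign.

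Give each remaining free type the weight $N_\tau/q$, and list these types in increasing order of $l$. The weights are $1$ for $l=0$, and they are at most $k^l$ in general. There are $(k-s)/t$ colors of level $\nu$. So for $1\le l\le j-2$, the total weight of the types with parameter $l-1$ is at least
\[
\binom{(k-s)/t}{l-1}\binom s{j-l}-1\ge k^{l+1/3-o(1)}>k^l .
\]
Hence each weight exceeds the sum of the earlier ones by at most $1$. By induction, the subset sums of the weights fill the interval $[0,W]$, where the total weight satisfies $W\ge\binom{(k-s)/t}{j-2}s\ge k^{j-4/3-o(1)}$. So the signed sums of the weights include every integer in $[-W,W]$ that has the parity of $W$.

For every choice of signs, $\beta_a(N^j)/q\equiv\binom{k-1}{j-1}\equiv b_a\pmod2$. Since $|b_a|+k^{j-2+o(1)}<W$, some choice gives $\beta_a(N^j)=qb_a$.
\end{proof}

\end{document}
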